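# Conics on Fano threefolds of genus 6

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be any smooth prime Fano threefold of genus 6, ordinary or special. Let $F(X)$ be its Hilbert scheme of conics and $S$ the canonical model of the main component of $F(X)$. We prove:

1. The Abel–Jacobi map embeds $S$ in the intermediate Jacobian $J(X)$.
2. An Abel theorem for pairs of conics: a non-zero point of $S+S\subset J(X)$ is a sum of two points of $S$ in only one way. Its analogue for triples is false.
3. A tangent bundle theorem valid at all points of $S$.
4. Every isomorphism $F(X)\to F(X')$ comes from a unique isomorphism $X\to X'$.

**Contents**

0. Introduction
1. Fano threefolds of genus 6 and EPW surfaces: a brief survey
2. EPW surface determines the Lagrangian subspace
3. Incidence divisor
4. Albanese map of $S$ and Abel theorem
5. Abel–Jacobi map of $S$ is an embedding
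6. Tangent bundle theorem and recovering of $X$
7. A relation between two triples of conics

## 0. Introduction

Throughout the paper $X\subset P^7$ is a smooth complex Fano threefold of Picard number 1, index 1 and genus 6. It is either an intersection of $G(2,5)$ with $P^7$ and a quadric (*ordinary*), or a double cover of a quintic del Pezzo threefold branched along a quadric section (*special*).

The Fano surface $F(X)$ is the Hilbert scheme of conics on $X$. It has one irrational component, called the main component, and we denote by $S$ the canonical model of this component. There is a morphism $r:F(X)\to S$ which is an isomorphism except over one point $p$. The surface $S$ has at most nodes, and it carries an involution $\iota$ whose fixed points are the nodes. The Abel–Jacobi map of conics factors through a morphism $\Phi:S\to J(X)$, which we translate so that $\Phi\circ\iota=-\Phi$.

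For a general ordinary $X$, Logachev [15] proved a tangent bundle theorem and showed that $\operatorname{Alb}S\to J(X)$ is an isogeny. Under one more hypothesis, his condition (7.1), he proved that $F(X)$ determines $X$. We remove all these restrictions, and we find the fibres of the Abel–Jacobi map on conics and on pairs of conics.

Section 1 is a survey. Sections 2 and 3 prepare the main tool, a family of curves $C_s$, $s\in S$, on a second surface $S^\vee$. In Sections 4 and 5 we use it to prove two theorems.

**Theorem 0.1.** *For every $X$ the map $\Phi:S\to J(X)$ is a closed embedding, and it induces an isomorphism $\operatorname{Alb}S\to J(X)$. In particular, two distinct conics are rationally equivalent if and only if both belong to $r^{-1}(p)$.*

**Theorem 0.2.** (Abel theorem.) *Let $s_1,\dots,s_4\in S$ satisfy $\Phi(s_1)+\Phi(s_2)=\Phi(s_3)+\Phi(s_4)$. Then either $\{s_1,s_2\}=\{s_3,s_4\}$, or $s_2=\iota s_1$ and $s_4=\iota s_3$.*

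In the language of [11], $S$ is a symmetric Sidon set. To our knowledge, even the injectivity of $\Phi$ for a general $X$ is new. The idea is that an unexpected linear equivalence between the curves $C_s$ would give a quadric or a quartic through a surface in $P^5$ which lies on no quartic.

Section 6 contains the next three statements. Attached to $X$ are a 6-dimensional space $V$, a Lagrangian subspace $A\subset\Lambda^3V$ and a map $\pi:S\to P(V^*)$; see Section 1.

**Theorem 0.3.** (Tangent bundle theorem.) *There is an isomorphism $T_0J(X)\cong A$ such that for every $s\in S$, smooth or not,*
$$d\Phi(T_sS)=A\cap\Lambda^3(\ker\pi(s)).$$
*The subspaces attached to $s$ and $s'$ meet only in $0$ unless $s'\in\{s,\iota s\}$.*

**Corollary 0.4.** *Logachev's condition (7.1) always holds. If $S$ is smooth, then $\Omega_S$ is ample. If $X$ is defined over a number field $k$, then only finitely many conics outside $r^{-1}(p)$ are defined over $k$.*

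**Theorem 0.5.** *For any two threefolds $X$, $X'$ the natural map*
$$\operatorname{Isom}(X,X')\to\operatorname{Isom}(F(X),F(X'))$$
*is bijective. The same holds over any field of characteristic 0. Over $\mathbb C$, the main components of $F(X)$ and $F(X')$ are birational if and only if $(V,A)\cong(V',A')$.*

Finally, Section 7 shows that Theorem 0.2 cannot be extended to three summands.

**Proposition 0.6.** *There exist an ordinary $X$ and points $s_1,\dots,s_6\in S$, pairwise distinct modulo $\iota$, such that $\Phi(s_1)+\Phi(s_2)+\Phi(s_3)=\Phi(s_4)+\Phi(s_5)+\Phi(s_6)$.*

We do not decide whether such a relation exists on every $X$.

## Section 1. Fano threefolds of genus 6 and EPW surfaces: a brief survey

The model for the subject is the paper of Clemens and Griffiths [2] on lines on a cubic threefold. The idea of studying an Albanese map through incidence divisors comes from there.

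Logachev's results were revisited by Debarre, Iliev and Manivel [3]. For a general $X$ they proved the reconstruction theorem and the global generation of $\Omega_S$, so that $\Phi$ is an immersion in that case. General special threefolds were studied by Iliev [12]. The bijectivity of $\operatorname{Alb}S\to J(X)$ for a general $X$ is stated in [13, Theorem 9].

Debarre and Kuznetsov described $F(X)$ for every $X$ [9]. They also constructed an isomorphism $\operatorname{Alb}S\cong J(X)$ for every $X$, using another family of curves [8]. Thus the main content of Theorem 0.1 is the embedding.

We now list the facts that we use. Let $\dim V=6$, and let $A\subset\Lambda^3V$ be Lagrangian for the wedge product and contain no decomposable vectors. For non-zero $\lambda\in V^*$ and $v\in V$ put
$$K_\lambda=\{a\in A:\lambda\lrcorner a=0\}=A\cap\Lambda^3\ker\lambda,\qquad K_v=\{a\in A:v\wedge a=0\}.$$
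The two Eisenbud–Popescu–Walter (EPW) surfaces are
$$Y=\{\dim K_\lambda\ge2\}\subset P(V^*),\qquad Y^\vee=\{\dim K_v\ge2\}\subset P(V).$$
Replacing $A$ by $A^\perp\subset\Lambda^3V^*$ interchanges them. So (1.1)–(1.4) and all of Section 2 apply to $Y^\vee$ as well.

**(1.1)** (O'Grady; see [4, Theorem B.2], [9, Corollary 2.2 and Proposition 2.9].) The locus $\Sigma=\{K_\lambda\ne0\}$ is a normal sextic hypersurface, of multiplicity at most 3 at every point. Its singular locus $Y$ is an integral normal surface of degree 40. On the smooth locus $Y^\circ$ of $Y$ the spaces $K_\lambda$ form a bundle $\mathcal K$ of rank 2, and $\dim K_\lambda=3$ at the singular points of $Y$. For $\lambda\in Y^\circ$ the set
$$c_\lambda=\{v\in P(V):K_\lambda\cap K_v\ne0\}$$
is a smooth conic in $P(\ker\lambda)$.

**(1.2)** ([6, Theorem 5.2], [9, Proposition 2.9].) There is a double cover $\pi:S\to Y$ with $S$ integral and normal, and
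$$\pi_*O_S=O_Y\oplus\omega_Y(-3),\qquad \omega_{Y^\circ}\cong\det\mathcal K^*.$$
It is étale over $Y^\circ$. Over a singular point it has the local form $\mathbb C^2/\mu_2\to\mathbb C^2/\mu_4$, the groups acting by scalars.

We denote its involution by $\iota$ and the pull-back of the hyperplane class by $H$, so that $\omega_S=O(3H)$. The same letters are used for $S^\vee\to Y^\vee$. If $\hat S$ is the minimal resolution of $S$, then $H_1(\hat S,\mathbb Z)\cong\mathbb Z^{20}$ [8, Theorem 1.1]. We put $\operatorname{Alb}S=\operatorname{Alb}\hat S$. The Albanese map factors through a morphism $\alpha:S\to\operatorname{Alb}S$.

**(1.3)** ([17], in particular Theorems 4.15 and 4.25.) Let $\mathcal L\cong\Omega^3(3)$ be the bundle on $P(V^*)$ with fibres $\Lambda^3\ker\lambda$. The wedge product gives an exact sequence
$$0\to\mathcal L\to A^*\otimes O\to\mathcal R\to0,$$
where $\mathcal R$ is a reflexive sheaf on $\Sigma$ and $\mathcal R|_{Y^\circ}=\mathcal K^*$. The algebra $O_\Sigma\oplus\mathcal R(-3)$ defines a double cover $\tilde\Sigma\to\Sigma$ branched along $Y$, and $\tilde\Sigma$ is singular only over $\operatorname{Sing}Y$. It is isomorphic in codimension one to a hyperkähler fourfold. Its smooth locus is simply connected and has a symplectic form which is anti-invariant under the covering involution.

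**(1.4)** ([5, Appendix B].) The ideal sheaf of $Y$ has a resolution
$$0\to(\Lambda^2\mathcal L)(-6)\to A^*\otimes\mathcal L(-6)\to(\operatorname{Sym}^2A^*\oplus\mathbb C)\otimes O(-6)\to I_Y\to0.$$

**(1.5)** ([4, Section 3].) For a threefold $X$, the space $V$ of quadrics through $X$ has dimension 6, and the Plücker quadrics form a hyperplane $\ker\lambda_X$ in it. The threefold defines a Lagrangian $A\subset\Lambda^3V$ without decomposable vectors. We have $\lambda_X\in Y^\circ$ if $X$ is ordinary, and $\lambda_X\in\operatorname{Sing}Y$ if $X$ is special.

Every projective isomorphism of triples $(V,A,\lambda_X)\to(V',A',\lambda_{X'})$ is induced by an isomorphism $X\to X'$. The latter is unique in the ordinary case, and unique up to the covering involution in the special case. The construction works in families, and the moduli space of threefolds $X$ is irreducible [7].

**(1.6)** ([9, Theorem 7.3].) Let $S$ be the surface (1.2) attached to $X$. There is a point $p\in\pi^{-1}(\lambda_X)$ with the following property. If $X$ is ordinary, then $F(X)=\operatorname{Bl}_pS$. If $X$ is special, then $F(X)$ is the reduced union of $\operatorname{Bl}_pS$ and $P^2$. The two components meet along the exceptional curve, which is a smooth conic in $P^2$.

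In both cases $r:F(X)\to S$ is the contraction. For a conic $c$, the point $\pi r(c)$ is the hyperplane of quadrics in $V$ that contain the plane of $c$.

## Section 2. EPW surface determines the Lagrangian subspace

The first lemma is a consequence of (1.4); compare [5, Corollary B.5].

**Lemma 2.1.**

(a) *$Y$ lies on no hypersurface of degree $\le4$, and $h^0(I_Y(5))=6$.*

(b) *$H^0(S,O(kH))=\operatorname{Sym}^kV$ for $k=1,2$.*

(c) *$\iota$ acts by $-1$ on $H^1(S,O_S)$.*

**Proof.** The bundles $\mathcal L$ and $\Lambda^2\mathcal L$ are the Schur functors of $\Omega(1)$ of weights $(1,1,1,0,0)$ and $(2,2,1,1,0)$. Bott's algorithm for their twists by $t-6$ uses the sequences
$$(t-1,5,4,3,1,0)\quad\text{and}\quad(t-1,6,5,3,2,0).$$
For $1\le t\le5$ the bundle $O(t-6)$ is acyclic, and the only non-zero cohomology groups of the other two are
$$h^3(\mathcal L(-3))=1,\qquad h^4((\Lambda^2\mathcal L)(-4))=15,\qquad h^2((\Lambda^2\mathcal L)(-1))=6.$$
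So in this range the only non-zero groups for $I_Y(t)$ are
$$h^2(I_Y(2))=15,\qquad h^2(I_Y(3))=10,\qquad h^0(I_Y(5))=6.$$
This gives (a). For $k=1,2$ it also gives $H^0(O_Y(k))=\operatorname{Sym}^kV$ and
$$H^0(\omega_Y(k-3))=H^2(O_Y(3-k))^*=0,$$
whence (b). For $t=0$ all three bundles have only $H^5$. Hence $H^1(O_Y)=H^2(I_Y)=0$, which is (c). $\square$

**Lemma 2.2.** *$Y$ is not swept out by lines or by smooth conics.*

**Proof.** An irreducible family of such curves sweeping out $Y$ has at most two base points, because $Y$ is not a plane. So its general member contains at most two singular points of $Y$. The cover $\pi$ is then branched over at most two points of this curve, and the components of the inverse image are rational. Thus $S$ is uniruled. This is impossible, since $S$ has only nodes and $\omega_S$ is ample. $\square$

**Proposition 2.3.** *Let $A,A'\subset\Lambda^3V$ be Lagrangians without decomposable vectors. If they define the same surface $Y\subset P(V^*)$, then $A=A'$.*

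**Proof.** We first recover the sextic, by a standard argument on Jacobian ideals (compare [18]). Let $f,f'$ be the equations of the two sextics. The map $u\mapsto\partial_uf$ from $V^*$ to $H^0(I_Y(5))$ is injective, because $\Sigma$ is not a cone. By Lemma 2.1 it is bijective. Hence $\partial_uf'=\partial_{Mu}f$ for an endomorphism $M$ of $V^*$.

Let $\mu$ be an eigenvalue of $M$ and $N=M-\mu$. Symmetry of the second derivatives of $f'-\mu f$ gives $\partial_w\partial_{Nu}f=\partial_u\partial_{Nw}f$. Therefore
$$\partial_u\partial_wf=0\qquad\text{for }u\in\ker N,\ w\in\operatorname{im}N.$$
Suppose that $N\ne0$. A non-zero $u\in\ker N\cap\operatorname{im}N$ would be a point of multiplicity at least 5 on $\Sigma$, contrary to (1.1). So $V^*=\ker N\oplus\operatorname{im}N$, and accordingly $f=f_1(x)+f_2(y)$. A general point $(x,y)$ of $Y=\operatorname{Sing}\Sigma$ has $x\ne0$ and $y\ne0$, and the line through $(x,0)$ and $(0,y)$ lies in $Y$. This contradicts Lemma 2.2. Hence $N=0$ and $f'=\mu f$.

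It remains to recover $A$ from $\Sigma$ (compare [4, Proposition B.8]). By (1.3), the cover $\tilde\Sigma$ restricts to the universal cover of $\Sigma\setminus Y$. So the reflexive sheaf $\mathcal R$ depends only on $\Sigma$. Since $H^0(\mathcal L)=H^1(\mathcal L)=0$, an isomorphism $\mathcal R\cong\mathcal R'$ extends to an isomorphism of the sequences (1.3). It is a scalar on the simple bundle $\mathcal L$. Therefore $A$ and $A'$ have the same image in $H^0(\mathcal L^*)=(\Lambda^3V)^*$, that is, $A=A'$. $\square$

**Corollary 2.4.** *The planes $K_\lambda$, $\lambda\in Y^\circ$, span $A$.*

**Proof.** Suppose that they lie in a hyperplane of $A$. The Lagrangians containing this hyperplane form a $P^1$. A general one, $A'\ne A$, has no decomposable vectors. Its EPW surface contains $Y^\circ$, hence equals $Y$. This contradicts Proposition 2.3. $\square$

## Section 3. Incidence divisor

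Let $I\subset Y\times Y^\vee$ be the divisor $\lambda(v)=0$, and let $\tilde I$ be its pull-back to $S\times S^\vee$. Debarre and Kuznetsov observed in [8] that $S^\vee\to Y^\vee$ splits over the hyperplane section defined by the Plücker point of a threefold. We need this splitting over all of $I$, for every $A$, and with Cartier summands.

**Lemma 3.1.** *The set $B=\{(\lambda,v)\in Y^\circ\times Y^\vee:K_\lambda\cap K_v\ne0\}$ has dimension at most 2.*

**Proof.** The fibre of $B$ over $\lambda$ is $c_\lambda\cap Y^\vee$. If $\dim B\ge3$, then $c_\lambda\subset Y^\vee$ for all $\lambda\in Y^\circ$. These conics are not all equal, because $c_\lambda\subset P(\ker\lambda)$ and $Y$ spans $P(V^*)$. So they sweep out $Y^\vee$, contrary to Lemma 2.2. $\square$

**Proposition 3.2.** *There is an effective Cartier divisor $C$ on $S\times S^\vee$, flat over $S$, such that*
$$C+(1\times\iota)C=\tilde I,\qquad(\iota\times\iota)C=C.$$

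**Proof.** Let $U$ be the complement of $B$ in the smooth locus of $Y\times Y^\vee$. By Lemma 3.1, the complement of $U$ has codimension at least 2. So $H^0(U,O)=\mathbb C$, and an étale double cover of $U$ is determined by its line bundle of order 2. The cover
$$\tilde U=\big((S\times S^\vee)/(\iota\times\iota)\big)\big|_U$$
corresponds to $\mathcal M=\omega_Y(-3)\boxtimes\omega_{Y^\vee}(-3)$. We shall give another description of it.

For a pair $(\lambda,v)$ let $x$ be the derivation $a\mapsto v\wedge(\lambda\lrcorner a)$ of $\Lambda^\bullet V$. Following [4], put
$$q(a,b)=xa\wedge b\in\Lambda^6V\cong\mathbb C,\qquad a,b\in A.$$
This form is symmetric, since $xa\wedge b+a\wedge xb=\lambda(v)\,a\wedge b=0$. The operator $x$ acts by $0$ on $K_\lambda$ and by $\lambda(v)$ on $K_v$, so both spaces lie in $\ker q$. We obtain a quadratic form with values in $O(1,1)$ on the rank 6 bundle $\mathcal E$ over $U$ with fibres $A/(K_\lambda\oplus K_v)$.

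If $\lambda(v)=1$, then $x$ is the projector of $\Lambda^3V$ onto $v\wedge\Lambda^2V$ along $\Lambda^3\ker\lambda$. In this case
$$a\in\ker q\iff xa\in A\iff a\in K_\lambda\oplus K_v.$$
So the discriminant of $q$ on $\mathcal E$ is not identically zero. By (1.2) we have $(\det\mathcal E)(-3,-3)=\mathcal M$. Hence the discriminant is a section of the trivial bundle $\mathcal M^{-2}$, and it vanishes nowhere. Thus $q$ defines a family of smooth 4-dimensional quadrics over $U$. The double cover parametrizing their two families of planes corresponds to $\mathcal M$, so it is $\tilde U$.

Now let $(\lambda,v)\in I\cap U$, and put $V_4=\ker\lambda/\mathbb Cv$. We have
$$\lambda\lrcorner(xa\wedge b)=-v\wedge(\lambda\lrcorner a)\wedge(\lambda\lrcorner b).$$
Therefore the map
$$A/(K_\lambda\oplus K_v)\to\Lambda^2V_4,\qquad a\mapsto\lambda\lrcorner a\bmod v,$$
pulls the Plücker form back to a non-zero multiple of $q$. Since $q$ is non-degenerate, this map is an isomorphism. It identifies our quadric with $G(2,V_4)$, on which the $\alpha$-planes and the $\beta$-planes are canonically distinguished.

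So $\tilde U$ is trivial over $I\cap U$, and the pull-back of $I$ to $\tilde U$ is a sum of two disjoint divisors exchanged by the involution. Pull one of them back to $S\times S^\vee$ and take the closure. We get a Weil divisor $C$ satisfying both equalities.

The surfaces $Y$ and $Y^\vee$ lie in no hyperplane. Hence $C$ contains no fibre of either projection of $S\times S^\vee$. Near any point, $S\times S^\vee$ is a quotient $(\mathbb C^2/G_1)\times(\mathbb C^2/G_2)$ with $G_i\subset\{\pm1\}$. The inverse image of $C$ in $\mathbb C^2\times\mathbb C^2$ has a local equation $g(y,z)$ which is an eigenfunction of $G_1\times G_2$. Since $g(0,z)\not\equiv0$, it is $G_1$-invariant. Since $g(y,0)\not\equiv0$, it is $G_2$-invariant. So $C$ is Cartier. It is flat over $S$ because it contains no fibre. $\square$

The fibres $C_s\subset S^\vee$ of $C$ satisfy
$$C_{\iota s}=\iota C_s,\qquad C_s+\iota C_s=\operatorname{div}\pi(s).\tag{3.3}$$

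## Section 4. Albanese map of $S$ and Abel theorem

Let $\operatorname{Div}$ be the scheme of effective Cartier divisors on $S^\vee$. Consider the morphisms
$$\delta:S\to\operatorname{Div},\quad s\mapsto C_s,\qquad\qquad\nu:\operatorname{Div}\to\operatorname{Div},\quad D\mapsto D+\iota D.$$
By Proposition 3.2, $\nu\delta$ is the composition of $\pi$ with the closed embeddings $Y\subset P(V^*)=|H|\subset\operatorname{Div}$.

**Lemma 4.1.** *Let $D,D'$ be linearly equivalent effective Cartier divisors on $S^\vee$. Suppose that $D+\iota D=\operatorname{div}P$, where $P\in\operatorname{Sym}^kV^*$ and $k\in\{1,2\}$. Then there are $P',Q\in\operatorname{Sym}^kV^*$ such that*
$$D'+\iota D'=\operatorname{div}P',\qquad D'+\iota D=\operatorname{div}Q,\qquad PP'=Q^2.$$
*If $P$ is square-free, then $D'=D$.*

**Proof.** The forms $P'$ and $Q$ exist by Lemma 2.1(b). The divisor of $Q$ is $\iota$-invariant, so it also equals $D+\iota D'$. Hence $PP'$ and $Q^2$ have the same divisor. After rescaling, $PP'-Q^2$ vanishes on $Y^\vee$. Its degree is at most 4, so it is zero by Lemma 2.1(a). If $P$ is square-free, then it divides $Q$. So $Q$ is proportional to $P$, and $D'=D$. $\square$

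**Lemma 4.2.** *Let $D\in\operatorname{Div}$ satisfy $h^0(O(D))=1$. Then the map $\operatorname{Div}\to\operatorname{Pic}S^\vee$ has injective differential at $D$. If moreover $\iota D=D$, then $\nu^*\mathfrak m_{\nu(D)}\subset\mathfrak m_D^2$. In particular, $d\nu=0$ at $D$ in this case.*

**Proof.** The kernel of the differential is the tangent space of $|D|$, which is zero. If $\iota D=D$, we get an equivariant inclusion $T_D\operatorname{Div}\subset H^1(O_{S^\vee})$. By Lemma 2.1(c), $\iota$ acts by $-1$ on $\mathfrak m_D/\mathfrak m_D^2$. Since $\nu\iota=\nu$, the functions in $\nu^*\mathfrak m_{\nu(D)}$ are invariant. So they lie in $\mathfrak m_D^2$. $\square$

**Theorem 4.3.** *The map $\varphi:S\to\operatorname{Pic}S^\vee$, $s\mapsto O(C_s)$, is a closed embedding. Hence so is $\alpha:S\to\operatorname{Alb}S$.*

**Proof.** By (3.3) and Lemma 4.1, $h^0(O(C_s))=1$ for all $s$. In view of Lemma 4.2, it is enough to show that $\delta$ is injective on points and on tangent spaces.

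Let $s$ be a smooth point. Then $d(\nu\delta)=d\pi$ is injective at $s$, and so is $d\delta$. Also $d\nu\ne0$ at $C_s$, so Lemma 4.2 gives $C_s\ne\iota C_s=C_{\iota s}$. For arbitrary points, $C_s=C_{s'}$ implies $\pi(s)=\pi(s')$ by (3.3). Since the nodes are fixed by $\iota$, it follows that $\delta$ is injective.

Let $s$ be a node, $\lambda=\pi(s)$ and $D=C_s=\iota D$. In the local model (1.2) we have
$$\mathfrak m_s/\mathfrak m_s^2=\operatorname{Sym}^2\mathbb C^2,\qquad\mathfrak m_s^2/\mathfrak m_s^3=\operatorname{Sym}^4\mathbb C^2.$$
The maximal ideal $\mathfrak m_\lambda$ of $Y$ maps onto the second space. Let $E$ be the image of $\mathfrak m_D$ in the first space. By Lemma 4.2, $\pi^*\mathfrak m_\lambda\subset\delta^*(\mathfrak m_D^2)$. So $\operatorname{Sym}^2E$ maps onto a space of dimension 5, which forces $\dim E=3$. Thus $d\delta$ is injective at $s$ too.

Finally, $\operatorname{Pic}^0S^\vee$ is an abelian variety, because $S^\vee$ is normal and projective. So $\varphi$ is the composition of $\alpha$ with a homomorphism and a translation. $\square$

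**Lemma 4.4.** *If $s$ is a smooth point of $S$ and $\pi(s')\ne\pi(s)$, then $C_s+C_{s'}$ is not $\iota$-invariant.*

**Proof.** Put $D=C_s+C_{s'}$. The form $\pi(s)\pi(s')$ is square-free, so $h^0(O(D))=1$ by Lemma 4.1. The map
$$u\mapsto\nu(C_u+C_{s'})=\operatorname{div}\big(\pi(u)\pi(s')\big)$$
is an immersion at $u=s$. Hence $d\nu\ne0$ at $D$, and Lemma 4.2 shows that $\iota D\ne D$. $\square$

By Lemma 2.1(c) we may normalize $\alpha$ so that $\alpha\circ\iota=-\alpha$.

**Theorem 4.5.** *The statement of Theorem 0.2 holds for $\alpha$.*

**Proof.** Suppose that $\alpha(s_1)+\alpha(s_2)=\alpha(s_3)+\alpha(s_4)$. If this sum is 0, then $s_2=\iota s_1$ and $s_4=\iota s_3$ by Theorem 4.3. So assume that it is not 0. Then $s_2\ne\iota s_1$ and $s_4\ne\iota s_3$.

Write $C_i=C_{s_i}$ and $\lambda_i=\pi(s_i)$. The divisors $D=C_1+C_2$ and $D'=C_3+C_4$ are linearly equivalent. Lemma 4.1 gives
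$$\lambda_1\lambda_2\lambda_3\lambda_4=Q^2,\qquad\operatorname{div}Q=D'+\iota D.$$

(a) Let $\lambda_1\ne\lambda_2$ in $Y$. Then $D'=D$, and after renumbering $\lambda_3=\lambda_1$, $\lambda_4=\lambda_2$. If $s_3=s_1$ or $s_4=s_2$, then both equalities hold by Theorem 4.3. Otherwise $s_3=\iota s_1\ne s_1$ and $s_4=\iota s_2$. Then $s_1$ is smooth and $\iota D=D'=D$, contrary to Lemma 4.4.

(b) Let $\lambda_1=\lambda_2$. Then $\lambda_3=\lambda_4$, and $Q=\lambda_1\lambda_3$ up to a scalar. By our assumption $s_1=s_2$ and $s_3=s_4$, and both points are smooth. The equality
$$2C_3+2\iota C_1=C_1+\iota C_1+C_3+\iota C_3$$
says that $C_1+\iota C_3$ is invariant. By Lemma 4.4, $\lambda_3=\lambda_1$. If $s_3=\iota s_1$, then $2C_1$ is invariant, contrary to the injectivity of $\delta$. So $s_3=s_1$. $\square$

## Section 5. Abel–Jacobi map of $S$ is an embedding

The Abel–Jacobi map of conics is constant on $r^{-1}(p)$, which is $P^1$ or $P^2$. The resulting map $\Phi$ is, up to translation, the composition of $\alpha$ with a homomorphism $\operatorname{Alb}S\to J(X)$. So Theorems 0.1 and 0.2 follow from Theorems 4.3 and 4.5 and the next proposition. Its proof follows the strategy of [8].

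**Proposition 5.1.** *For every $X$ the cylinder map of conics $H_1(\hat S,\mathbb Z)\to H_3(X,\mathbb Z)$ is an isomorphism.*

**Proof.** Both groups are free of rank 20, so it is enough to prove surjectivity.

(a) We first find one $X$ for which it holds. Let $X'$ be a general threefold of genus 6, and $\ell$ a general line on it. The line transform ([3, Section 7], [14, Section 4.3]) blows up $\ell$, flops the finitely many lines that meet $\ell$, and contracts a divisor onto a line in a smooth threefold $X$ of genus 6. It is given by the quadric sections of $X'$ of multiplicity 3 along $\ell$. Only rational curves are modified, so it identifies $J(X')$ with $J(X)$ compatibly with Abel–Jacobi maps.

Lines on $X'$ are parametrized by a smooth irreducible curve $\Gamma$, and each line meets finitely many others. A general line therefore misses $\ell$ and the flopped lines, and its image in $X$ is a conic. Hence the cylinder map of lines factors as
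$$H_1(\Gamma,\mathbb Z)\to H_1(\hat S,\mathbb Z)\to H_3(X,\mathbb Z)\cong H_3(X',\mathbb Z).$$
This composition is surjective by the Clemens–Tyurin argument [8, Sections 3 and 4]. So the cylinder map of conics on $X$ is surjective.

(b) Since the moduli space is irreducible, it remains to show that the cylinder map is locally constant in a smooth family $X_b$ over a disc $\Delta$.

By (1.5) and the construction of [6], the covers $S_b\to Y_b$ form a flat family (compare [8, Section 6]). After shrinking $\Delta$ and a finite base change, the nodes of $S_b$ have a simultaneous resolution. So the groups $H_1(\hat S_b,\mathbb Z)$ form a local system.

Let $Y_b'=Y_b^\circ\setminus\{\lambda_{X_b}\}$, and let $S_b'$ and $F_b'$ be its inverse images in $S_b$ and $F(X_b)$. For $c\in F_b'$ we have $h^0(N_c)=2=\chi(N_c)$ by (1.6), so $H^1(N_c)=0$. Thus $\bigcup F_b'$ is smooth over $\Delta$.

Both $\bigcup F_b'$ and $\bigcup S_b'$ are étale double covers of $\bigcup Y_b'$, and they agree on each of the connected fibres $Y_b'$. They therefore differ by a double cover of $\Delta$, and so are isomorphic. On a fibre this isomorphism is $r$ or $\iota r$, which affects only the sign of the cylinder map.

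Any class in $H_1(\hat S_b,\mathbb Z)$ is represented by a loop in $F_b'$. This loop moves continuously to nearby fibres, together with the 3-cycle swept out by its conics. So the cylinder maps form a morphism of local systems. $\square$

## Section 6. Tangent bundle theorem and recovering of $X$

**Proof of Theorem 0.3.** We regard $Y^\circ$ as the fixed locus of the involution on the smooth part of $\tilde\Sigma$. Let $N$ be its normal bundle. The conormal bundle is generated by anti-invariant functions, so there is a surjection
$$\mathcal K^*(-3)=\mathcal R(-3)|_{Y^\circ}\to N^*.$$
It is an isomorphism, because both bundles have rank 2. The anti-invariant symplectic form identifies $N^*$ with $T_{Y^\circ}$. By (1.2),
$$T_{Y^\circ}\cong\mathcal K^*(-3)\cong\mathcal K\otimes\omega_Y(-3).$$
Hence $T_{S^\circ}\cong\pi^*\mathcal K\subset A\otimes O$ on the smooth locus $S^\circ$ of $S$. Dualizing, we get a linear map
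$$A^*\to H^0(S^\circ,\Omega^1)=H^0(\hat S,\Omega^1)=T_0^*J(X).$$
The first equality holds because nodes are quotient singularities, and the second follows from Proposition 5.1. The map is injective by Corollary 2.4, and both spaces have dimension 10. By construction, its transpose carries $d\Phi(T_sS)$ onto $K_{\pi(s)}$ for $s\in S^\circ$.

Let $s$ be a node. By Theorem 0.1, $\Phi(S)$ has a node at $\Phi(s)$. So $d\Phi(T_sS)$ has dimension 3 and is spanned by the limits of tangent planes at smooth points. These limits lie in the 3-dimensional space $K_{\pi(s)}$. Hence $d\Phi(T_sS)=K_{\pi(s)}$.

Finally, let $\lambda\ne\mu$ be points of $Y$. An element of $K_\lambda\cap K_\mu$ lies in the third exterior power of a 4-dimensional space. It is decomposable, hence zero. $\square$

**Proof of Corollary 0.4.** Condition (7.1) of [15] asks that $\Omega_S$ be globally generated at a certain point. By Theorem 0.1 it is globally generated everywhere.

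If $S$ is smooth, then the cotangent map $P(T_S)\to P(A)$ is finite by Theorem 0.3. So $\Omega_S$ is ample.

For any $X$, the last assertion of Theorem 0.3 shows that $\Phi(S)$ contains no translate of a non-zero abelian subvariety. By Faltings' theorem [10], $S$ has finitely many points over any number field over which it is defined. $\square$

**Proposition 6.1.** *Let $S$, $S'$ be attached to $(V,A)$, $(V',A')$. Every isomorphism $g:S\to S'$ lies over a projective isomorphism $P(V^*)\to P(V'^*)$ which carries $A$ to $A'$.*

**Proof.** The automorphism $\tau=\iota g^{-1}\iota'g$ acts trivially on 1-forms. So it is induced by a translation of $\operatorname{Alb}S$, and
$$\alpha(\tau s)+\alpha(u)=\alpha(s)+\alpha(\tau u)$$
for all $s,u\in S$. Theorem 4.5, applied to a general pair, gives $\tau=1$. Thus $g$ commutes with the involutions.

Consider $L=g^*H'-H\in\operatorname{Pic}\hat S$. It is $\iota$-invariant, and $3L=0$ because $\omega_S=O(3H)$. Since $H_1(\hat S,\mathbb Z)$ has no torsion, $L$ belongs to $\operatorname{Pic}^0\hat S$. There $\iota$ acts by $-1$, so $2L=0$, and hence $L=0$.

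By Lemma 2.1(b), $g$ induces a projective isomorphism carrying $Y$ to $Y'$. By Proposition 2.3 it carries $A$ to $A'$. $\square$

**Lemma 6.2.** *If $X$ is special, its covering involution induces $\iota$ on $S$.*

**Proof.** The involution acts trivially on $P(V^*)$, so it induces $1$ or $\iota$. On $P^7$ it is a reflection. Its centre is the vertex of the cone cut out by the Plücker quadrics, and its mirror cuts out the ramification K3 surface.

The plane of an invariant conic either lies in the mirror or contains the vertex. The K3 surface contains only finitely many conics. If the plane contains the vertex, which is not on $X$, then it lies in the cone, and the conic maps to $\lambda_X$. So a general conic of the main component is not invariant. $\square$

**Proof of Theorem 0.5.** Let $f:F(X)\to F(X')$ be an isomorphism. It preserves the main components, so it induces an isomorphism $g:S\to S'$ of their canonical models. We have $g(p)=p'$, since these are the only points with positive-dimensional fibres. The map $f$ is determined by $g$. This is clear on the main component. On the component $P^2$ it holds because a projective map of planes is determined by its restriction to a smooth conic.

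By Proposition 6.1, $g$ gives a projective isomorphism of triples $(V,A,\lambda_X)\to(V',A',\lambda_{X'})$. By (1.5) this comes from an isomorphism $u:X\to X'$. The description of $\pi r$ in (1.6) shows that $u$ and $f$ induce the same map $Y\to Y'$. Composing $f$ with the inverse of the map induced by $u$, we may assume that $X'=X$ and $g\in\{1,\iota\}$.

If $X$ is ordinary, then $\iota p\ne p$, so $g=1$ and $f=1$. If $X$ is special, then by Lemma 6.2 the map $f$ is induced by the identity or by the covering involution. This proves surjectivity.

An automorphism of $X$ which acts trivially on $F(X)$ acts trivially on $Y$, hence on $P(V^*)$. By (1.5) and Lemma 6.2 it is the identity. This proves injectivity.

By the Lefschetz principle the bijection holds over any algebraically closed field of characteristic 0. It is Galois equivariant, so it holds over any field of characteristic 0.

Finally, the main components are birational exactly when $S\cong S'$. By Proposition 6.1 this is equivalent to $(V,A)\cong(V',A')$. $\square$

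## Section 7. A relation between two triples of conics

We obtain the relation from an elliptic pencil on a hyperplane section of $X$ which has two triangles of conics among its fibres.

Let $\Lambda$ be the lattice generated by $h,c_1,\dots,c_6$ with the relation
$$c_1+c_2+c_3=c_4+c_5+c_6.\tag{7.1}$$
The form is given by $h^2=10$, $hc_i=2$, $c_i^2=-2$. For $i\ne j$ we put $c_ic_j=1$ if $c_i$ and $c_j$ are on the same side of (7.1), and $c_ic_j=0$ otherwise.

**Lemma 7.2.** *The lattice $\Lambda$ is even of signature $(1,5)$, and all degrees $hD$ are even. It contains no class $D$ with $(hD,D^2)$ equal to $(0,-2)$, $(2,0)$ or $(4,0)$.*

**Proof.** Let $D=ah+\sum x_ic_i$. Put $d=5a+\sum x_i$ and $n=\sum(x_i-x_j)^2$, where the last sum is over the six pairs with $c_ic_j=1$. Then
$$hD=2d,\qquad D^2=4ad-10a^2-n.$$
If $d=0$, then $D^2\le0$, with equality only for multiples of the relation. This gives the signature.

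In each of the three listed cases the formula forces $a=0$, so $d=\sum x_i$. If $d=0$ and $D^2=-2$, then $n=2$, which implies that $\sum x_i$ is not divisible by 3. If $d\in\{1,2\}$ and $D^2=0$, then $n=0$, which implies that $\sum x_i$ is divisible by 3. Both are contradictions. $\square$

**Proof of Proposition 0.6.** There is a K3 surface $W$ with $\operatorname{Pic}W=\Lambda$ [16, Corollary 2.9]. No $(-2)$-class is orthogonal to $h$, so after an isometry we may assume that $h$ is ample. By Lemma 7.2 there are no classes of odd degree and no isotropic classes of degree 2 or 4. By [1, Theorem 3.3], $W$ is then a quadric section of a smooth threefold $M_3=G(2,V_5)\cap P^6$. Each class $c_i$ is effective of degree 2, and $W$ contains no lines. So $c_i$ is a smooth conic.

Choose a smooth fourfold $M_4=G(2,V_5)\cap P^7$ containing $M_3$. Let $X$ be a general quadric section of $M_4$ containing $W$. It is smooth outside $W$ by Bertini's theorem. It is smooth along $W$ because $W$ is a smooth hyperplane section of it. Put $s_i=r(c_i)$. The linear equivalence (7.1) on $W$ gives
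$$\Phi(s_1)+\Phi(s_2)+\Phi(s_3)=\Phi(s_4)+\Phi(s_5)+\Phi(s_6).$$

It remains to check that the points $\pi(s_i)$ are distinct. Since $M_3$ contains no planes, $\pi(s_i)\ne\lambda_X$. Suppose that $\pi(s_i)=\pi(s_j)=\lambda$ with $i\ne j$. Identify $\ker\lambda_X$ with $V_5$, and put $V_4=V_5\cap\ker\lambda$. By [15, 5.2 and Lemma 3.1], both conics lie in $P(\Lambda^2V_4)\cap P^7$, which is a $P^3$. So their planes meet in a line $\ell$.

The threefold $X$ is an intersection of quadrics and contains no planes. Hence it meets the plane of each conic exactly in that conic. Therefore $c_i\cap c_j=X\cap\ell=c_i\cap\ell$ has length 2. This contradicts $c_ic_j\le1$. $\square$

## REFERENCES

1. Beri P. Double EPW sextics associated to Gushel–Mukai surfaces. arXiv:2011.12223
2. Clemens C. H., Griffiths Ph. The intermediate Jacobian of the cubic threefold. Ann. of Math., 1972, v. 95, p. 281–356
3. Debarre O., Iliev A., Manivel L. On the period map for prime Fano threefolds of degree 10. J. Algebraic Geom., 2012, v. 21, p. 21–59
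4. Debarre O., Kuznetsov A. Gushel–Mukai varieties: classification and birationalities. Algebr. Geom., 2018, v. 5, p. 15–76
5. Debarre O., Kuznetsov A. Gushel–Mukai varieties: linear spaces and periods. Kyoto J. Math., 2019, v. 59, p. 897–953
6. Debarre O., Kuznetsov A. Double covers of quadratic degeneracy and Lagrangian intersection loci. Math. Ann., 2020, v. 378, p. 1435–1469
7. Debarre O., Kuznetsov A. Gushel–Mukai varieties: moduli. Internat. J. Math., 2020, v. 31, 2050013
8. Debarre O., Kuznetsov A. Gushel–Mukai varieties: intermediate Jacobians. Épijournal Géom. Algébrique, 2020, v. 4, Article 19
9. Debarre O., Kuznetsov A. Quadrics on Gushel–Mukai varieties. arXiv:2409.03528
10. Faltings G. Diophantine approximation on abelian varieties. Ann. of Math., 1991, v. 133, p. 549–576
11. Forey A., Fresán J., Kowalski E. Sidon sets in algebraic geometry. Int. Math. Res. Not., 2024
12. Iliev A. The Fano surface of the Gushel threefold. Compositio Math., 1994, v. 94, p. 81–107
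13. Iliev A., Manivel L. Prime Fano threefolds and integrable systems. Math. Ann., 2007, v. 339, p. 937–955
14. Iskovskikh V. A., Prokhorov Yu. G. Fano varieties. Encyclopaedia Math. Sci., v. 47. Springer, 1999
15. Logachev D. Fano threefolds of genus 6. Asian J. Math., 2012, v. 16, p. 515–560; arXiv:math/0407147
16. Morrison D. R. On K3 surfaces with large Picard number. Invent. Math., 1984, v. 75, p. 105–121
17. O'Grady K. Double covers of EPW-sextics. Michigan Math. J., 2013, v. 62, p. 143–184
18. Wang Z. On homogeneous polynomials determined by their Jacobian ideal. Manuscripta Math., 2015, v. 146, p. 559–574
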